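\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=violet, citecolor=teal]{hyperref}

\title{The Kuranishi family of an arbitrary LVM manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\providecommand{\C}{}\renewcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
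\newtheorem{TheoremIntro}{Theorem}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}

\begin{document}

\maketitle

\begin{abstract}
We construct the Kuranishi family of every LVM manifold, with no assumption on its type or its resonances. The base is an affine scheme over $\Z$ that parametrizes finite-dimensional graded algebras with commuting derivations. We determine exactly when it reduces to a representation variety, as Madera proved it does for the threefolds of type $(2,6,4)$, and exactly when it is smooth. We give closed equations for the Kuranishi spaces of all LVM threefolds.
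\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the small deformations of all LVM manifolds. Such a manifold $N$, of type $(m,n,k)$, is the quotient of a Zariski open set $U\subset\C^n$ by a diagonal action of $H=\C^*\times\C^m$ (see Section \ref{Sub def}). For the type $(2,6,4)$, Madera \cite[Theorem 1]{Mad25} obtains the Kuranishi family by keeping a covering space $V$ of $N$ fixed and moving its deck group $\Z^2$ in the group $G_N$ of resonant transformations. In general, the space on which the group acts has to move as well. We record both motions in a finite-dimensional graded algebra $(W,\mu_0)$, which is spanned by monomials and is read off from the weights of the action (see Section \ref{Sub algebra}). Each product $\mu$ on $W$ defines an intersection of quadrics in $W^*$, with an open set $U_\mu$ of stable points, and $U_{\mu_0}=U$.

\begin{TheoremIntro}\label{Intro main}
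(Theorem \ref{Thm main}) Let $N$ be any LVM manifold. Let $Z$ be the scheme of tuples $(\mu,\delta_1,\dots,\delta_m)$, where $\mu$ is a graded commutative associative product on $W$ and the $\delta_a$ are commuting graded derivations of $\mu$, normalized by the linear equations \eqref{Eq slice} and \eqref{Eq trace}. For $(\mu,\delta)$ near $(\mu_0,0)$, the action of $H$ on $U_\mu$ twisted by the flows of the $\delta_a$ is free, proper and cocompact. The quotients form the Kuranishi family of $N$.

In particular, the Kuranishi space $K_N$, with its possibly non-reduced structure, is the germ of an affine scheme defined over $\Z$.
\end{TheoremIntro}

We distinguish two kinds of resonances (see Definition \ref{Def resonance}). Those of the first kind give vector fields on $N$; they are the ones met in \cite{Mad25}. Those of the second kind give deformations of $U$. This yields the exact range of validity of Madera's description.

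\begin{TheoremIntro}\label{Intro Hom}
(Theorem \ref{Thm commuting} and Corollary \ref{Cor Hom}) The deformations of the action of $H$ on the fixed space $U$ give the Kuranishi family if and only if $N$ has no resonance of the second kind. In that case $K_N$ is the germ at $0$ of the scheme of commuting $m$-tuples in $H^0(N,\Theta)$. If $m+1$ indispensable points form a complex affine basis, so that $N=V/\Z^m$, the same condition is necessary and sufficient for the family over $\Hom(\Z^m,G_N)$ to be the Kuranishi family.

The condition holds whenever $n\leq 2m+2$, and whenever any two facets of the polytope of $N$ meet. It fails for some fourfolds $V/\Z^2$ of type $(2,7,3)$.
\end{TheoremIntro}

\subsection{LVM manifolds}

These manifolds were introduced by L\'opez de Medrano and Verjovsky \cite{LV97} for $m=1$ and by Meersseman \cite{Mee00} for all $m$. They include the compact tori, the diagonal Hopf manifolds and the Calabi--Eckmann manifolds. Their topology is governed by a simple polytope, which can be arbitrary \cite{BM06}. Bosio \cite{Bos01} enlarged the class to that of LVMB manifolds.

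\subsection{Deformations of the complex structure of an LVM manifold}

Moving the weights gives the LVM family, which has a smooth base. Meersseman \cite[Theorem 11]{Mee00} showed that it is universal when the weights are distinct and $\C^n\setminus U$ has codimension greater than $3$. Deformations by resonant vector fields were studied by Haefliger \cite{Ha85} for Hopf manifolds and by Loeb and Nicolau \cite{LN96} for products of two odd spheres. Akao \cite{Ak75} treated the Calabi--Eckmann manifolds. Madera \cite{Mad25} settled the type $(2,6,4)$, and notes that the Kuranishi space of a general LVM deformation of a Calabi--Eckmann threefold is not known.

The closest recent work is that of Katzarkov, Lee, Lupercio and Meersseman \cite{KLLM26}. When $k=m+1$ and the indispensable points form a complex affine basis, they compute $H^\bullet(N,\Theta)$, including the classes that we call of the second kind. They show that the LVM family is the Kuranishi family if $h^1(\Theta)=m\dim N$. They also exhibit an obstructed example whose polytope is a square. They leave open the Kuranishi space of this example, and the tangent cohomology when the indispensable points are complex affinely dependent. These two questions are answered by Theorem \ref{Thm spheres} and Corollary \ref{Cor cohomology}.

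\subsection{Description of the results}

\subsubsection*{Infinitesimal deformations}

The central step is Theorem \ref{Thm formal}: over an Artin ring, every deformation of $N$ is the quotient of a graded algebraic deformation of $U$ by commuting vector fields. The difficulty is that $H^2(N,\OO)\neq0$ for $m\geq2$, so the bundle $U\to N$ has no evident reason to follow a deformation of $N$. We first extend it as a bundle under a possibly non-abelian deformation of $H$. A trace argument then shows that the deformed group is abelian.

This step holds for all LVMB manifolds, and so do the equivalences in Theorem \ref{Intro Hom}. The algebra $W$ requires the polytope, and we do not claim Theorem \ref{Intro main} for LVMB manifolds.

Several tools are borrowed. The exclusion of resonances by finiteness of cohomology comes from \cite{Mad25}. Complexes of poles appear in \cite{Il11} for toric varieties and in \cite{KLLM26}. Invariant deformations of a toric open set are used in \cite{CK19,IR24} to deform its algebraic quotient. Truncating a multigraded algebra to finitely many degrees is the method of \cite{HS04}.

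\subsubsection*{Equations of the Kuranishi space}

\begin{TheoremIntro}\label{Intro equations}
(Theorems \ref{Thm smooth} and \ref{Thm spheres}, Corollary \ref{Cor threefolds}) The space $K_N$ is smooth if and only if $N$ has no resonance of the second kind and, when $m\geq2$, none of the first kind either. If $N$ is a threefold, or if its polytope is a product of two simplices, then $K_N$ is defined in $H^1(N,\Theta)$ by explicit polynomial equations.
\end{TheoremIntro}

For the type $(2,6,4)$, the first obstruction is the only one \cite{Mad25}. This is already false on $\Sp^3\times\Sp^3$, where moreover the number of components of $K_N$ is unbounded (Example \ref{Ex S3S3}).

\section{LVM manifolds}

\subsection{Definition}\label{Sub def}

Let $m\geq1$ and let $\Lambda_1,\dots,\Lambda_n\in\C^m$ be an \textbf{LVM configuration}: the origin lies in the convex hull of the $\Lambda_j$, but not in that of any $2m$ of them. Put
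$$\lambda_j=(1,\Lambda_j)\in\R\times\C^m\subset\C^{m+1},$$
with components indexed by $0,\dots,m$. Let $\EE$ be the set of subsets $E\subset\{1,\dots,n\}$ of cardinality $2m+1$ such that $0$ lies in the convex hull of $(\Lambda_j)_{j\in E}$. By Carath\'eodory's theorem, $(\lambda_j)_{j\in E}$ is then a real basis of $\R\times\C^m$, in which $(1,0)$ has positive coordinates. Set
$$U_E=\{z\in\C^n,~z_j\neq0\text{ for all }j\in E\},\qquad U=\bigcup_{E\in\EE}U_E .$$
The group $H=\C^*\times\C^m$ acts on $U$ by $(\alpha,T)z=(\alpha e^{\langle\Lambda_j,T\rangle}z_j)_j$. The action is free, proper and cocompact \cite{Mee00}, and $N=U/H$ is the \textbf{LVM manifold}. Its \textbf{polytope} is
$$P=\Big\{x\in\R_{\geq0}^n,~\sum x_j\lambda_j=(1,0)\Big\},$$
a simple polytope of dimension $n-2m-1$. An index is \textbf{indispensable} if it belongs to every $E\in\EE$. The \textbf{type} is $(m,n,k)$, where $k$ is the number of indispensable indices.

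More generally, let $\EE$ be any non-empty collection of subsets indexing real bases of $\R\times\C^m$, such that the action on $U$ is free, proper and cocompact. The quotient is then an \textbf{LVMB manifold} \cite{Bos01}. Until the end of Section \ref{Sec infinitesimal}, $N$ is an LVMB manifold.

\subsection{Resonances}

For $x\in\R^n$, put $\deg x=\sum x_j\lambda_j$. We give the monomial $z^p$ the degree $\deg p$, which lies in the free abelian group $\Gamma=\deg(\Z^n)$. The component $\chi_0$ of $\chi\in\Gamma$ is the \textbf{total degree}. This grading corresponds to the action of the subtorus $S=\Hom(\Gamma,\C^*)$ of $(\C^*)^n$, through which $H$ acts. We denote by $\fh\subset\fs\subset\ft$ the Lie algebras of $H$, $S$ and $(\C^*)^n$. The standard basis $\xi_0,\dots,\xi_m$ of $\fh$ acts on functions of degree $\chi$ by the scalars $\chi_0,\dots,\chi_m$.

Cohomology on $U$ will always be algebraic, and a subscript denotes a degree. Let $\Delta$ be the simplicial complex whose maximal faces are the complements of the $E\in\EE$. Its vertices are the indices that are not indispensable; in the LVM case it is the nerve of the facets of $P$. For $p\in\Z^n$, let $\Delta_p$ be the full subcomplex on the vertices $j$ with $p_j<0$. We have the classical formula
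\begin{equation}\label{Eq Cech}
H^q(U,\OO)_\chi=\bigoplus_{\deg p=\chi}\widetilde H^{q-1}(\Delta_p,\C)\,z^p ,
\end{equation}
where $\widetilde H^{-1}(\emptyset)=\C$. Indeed, the $z^p$-part of the \v Cech complex of $(U_E)$ is the cochain complex of the full simplex on $\EE$, relative to the nerve of the covering of $\Delta_p$ by the simplices $\{j\notin E,~p_j<0\}$.

\begin{Definition}\label{Def resonance}
A \textbf{resonance} is a pair $(j,p)$ with $p\in\Z^n$, $p\neq e_j$ and $\deg p=\lambda_j$, that is,
$$\sum_l p_l=1,\qquad \sum_l p_l\Lambda_l=\Lambda_j .$$
Its \textbf{weight} is $p-e_j$. It is of the \textbf{first kind} if $\Delta_p$ is empty, and of the \textbf{second kind} if $\Delta_p$ has at least two connected components.
\end{Definition}

Set $\fg=H^0(U,\Theta)_0$ and $\TT^q=H^q(U,\Theta)_0$ for $q\geq1$. By \eqref{Eq Cech}, the Lie algebra $\fg$ is spanned by $\ft$ and the fields $z^p\partial_{z_j}$ of the first kind, and $\TT^1$ is a sum of non-zero spaces indexed by the resonances of the second kind. The algebra $\ft$ acts on the part indexed by $(j,p)$ through the weight $p-e_j$, and $\fs$ is central in $\fg$.

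\section{Deformations of complex structures}

\subsection{Kuranishi families}

Complex spaces need not be reduced. An Artin ring means a local Artinian $\C$-algebra with residue field $\C$, and $\fm$ denotes its maximal ideal. A \textbf{small extension} is a surjection $A'\to A$ of such rings with kernel $\C\eps$, where $\eps\fm=0$. A deformation of $N$ over a germ $Z$ is \textbf{formally complete} if, for every small extension and every $A$-point $z$ of $Z$, each extension to $A'$ of the deformation induced by $z$ is induced by a lift of $z$.

\begin{TheoremLetter}\label{Thm Kuranishi}
(\cite{Kur62}, \cite{Gra74}) A compact complex manifold $N$ has a formally complete deformation over a germ $K_N$, with bijective Kodaira--Spencer map, from which every deformation of $N$ over a germ is obtained by pullback. It is unique up to isomorphism.
\end{TheoremLetter}

\begin{Lemma}\label{Lem slice}
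Consider a formally complete deformation of $N$ over $Z$. Let $f_1,\dots,f_r$ be functions vanishing at the base point, whose differentials restrict to coordinates on the kernel of the Kodaira--Spencer map. Then the family over $\{f_1=\dots=f_r=0\}$ is the Kuranishi family. The same holds for formal families, with $K_N$ replaced by its completion.
\end{Lemma}

\begin{proof}
Formal completeness implies that $\widehat\OO_Z$ is isomorphic to a power series ring in $r$ variables over $\widehat\OO_{K_N}$ \cite[\S2.2]{Ser06}. Let $\kappa:Z\to K_N$ induce the family. The map $(\kappa,f):Z\to K_N\times\C^r$ has bijective differential, so it induces a surjection of completed local rings. A surjection between isomorphic Noetherian rings is bijective. Hence $(\kappa,f)$ is an isomorphism.
\end{proof}

\subsection{Perturbation of a proper action}

Write $H=\Sp^1\times H^+$, and regard $H^+=\R_{>0}\times\C^m$ as the Euclidean vector space $\R\times\C^m$. Let $M$ be a complex manifold with commuting holomorphic actions of $H$ and of a complex Lie group $G$. Suppose that $f:M\to H^+$ is smooth, $\Sp^1$-invariant, and satisfies $f(hy)=h+f(y)$ for $h\in H^+$. Given commuting holomorphic maps $\delta_1,\dots,\delta_m$ from a germ $(Z,0)$ to the Lie algebra of $G$, vanishing at $0$, we define the \textbf{twisted action} on $Z\times M$ by
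\begin{equation}\label{Eq twisted}
(\alpha,T)*y=(\alpha,T)\exp\Big(\sum_a T_a\delta_a\Big)\,y .
\end{equation}

\begin{Lemma}\label{Lem proper}
Let $\mathcal U\subset Z\times M$ be a closed subspace, invariant under both the original and the twisted action of $H$. Assume that $\mathcal U\cap\{f=0\}$ is proper over $Z$, that $\mathcal U\to Z$ is smooth along the central fiber $\mathcal U_0$, and that $H$ acts freely on $\mathcal U_0$. After shrinking $Z$, the twisted action on $\mathcal U$ is free and proper, and its quotient is a deformation of the compact manifold $\mathcal U_0/H$ over $Z$.
\end{Lemma}

\begin{proof}
Put $\Sigma=\mathcal U\cap\{f=0\}$. By properness, we can shrink $Z$ so that, at every point of $\Sigma$, the map $\mathcal U\to Z$ is smooth, the stabilizer in $\Sp^1$ is trivial, and the derivative of $f$ along the flow of $\sum T_a\delta_a$ has norm at most $|T|/2$. These conditions are invariant under the original action, so they hold on all of $\mathcal U$.

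For $y\in\mathcal U$, the map $h\mapsto f(h*y)-h=f(\exp(\sum T_a\delta_a)y)$ is therefore $\frac12$-Lipschitz on $H^+$. By the contraction principle, there is a unique $h$ with $h*y\in\Sigma$, and it depends continuously on $y$. So the twisted action gives an $\Sp^1$-equivariant homeomorphism $H^+\times\Sigma\to\mathcal U$. It is thus free and proper, with quotient $\Sigma/\Sp^1$ proper over $Z$. Charts of the quotient are given by the zero sets of $m+1$ local holomorphic functions with independent differentials along an orbit. These are smooth over $Z$.
\end{proof}

\section{Infinitesimal deformations}\label{Sec infinitesimal}

\subsection{Cohomology in the tangent sheaf}

For $\chi\in\Gamma$, let $L_\chi$ be the line bundle on $N$ whose local sections are the holomorphic functions $\varphi$ on $H$-invariant open subsets of $U$ with $\xi_a\varphi=\chi_a\varphi$ for $0\leq a\leq m$. Let $C(\chi)$ be the total complex of
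$$\textstyle\bigwedge^\bullet\C^m\otimes\{\text{holomorphic \v Cech cochains of }(U_E),\text{ homogeneous of degree }\chi_0\text{ under }\C^*\},$$
with the \v Cech differential and the Koszul differential $\sum_{a\geq1}e_a\wedge(\xi_a-\chi_a)$. Let $C_{\rm res}(\chi)$ be the subcomplex of cochains that are Laurent polynomials of degree $\chi$. The Koszul differential vanishes on it.

\begin{Proposition}\label{Prop qis}
The complex $C(\chi)$ computes $H^\bullet(N,L_\chi)$, and the inclusion of $C_{\rm res}(\chi)$ is a quasi-isomorphism. Hence
$$\textstyle H^\bullet(N,L_\chi)\cong\bigwedge^\bullet\C^m\otimes H^\bullet(U,\OO)_\chi .$$
In particular, $H^\bullet(U,\OO)_\chi$ is finite-dimensional.
\end{Proposition}

\begin{proof}
The map $\pi:U/\C^*\to N$ is a principal $\C^m$-bundle. Consider the Koszul complex of sheaves $\bigwedge^\bullet\C^m\otimes\OO(\chi_0)$ on $U/\C^*$. The sets $U_E/\C^*$ are Stein, so its hypercohomology is computed by $C(\chi)$. Its terms have no higher direct images under $\pi$. After dividing by a local generator of $L_\chi$, its direct image becomes the holomorphic de Rham complex along the fibers $\C^m$, so it resolves $L_\chi$. This proves the first assertion.

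Thus $C(\chi)$ is a complex of Fr\'echet spaces with finite-dimensional cohomology, and its differentials have closed range. The compact torus $(\Sp^1)^n$ acts continuously on the complex, hence on its cohomology, which is the direct sum of its weight spaces. By averaging, the weight space of $p\in\Z^n$ is the cohomology of the $z^p$-part of $C(\chi)$. On this part, the Koszul differential is the exterior product with the vector $\deg p-\chi\in\C^m$. It is exact unless $\deg p=\chi$.
\end{proof}

\begin{Corollary}\label{Cor cohomology}
\begin{enumerate}[label=(\roman*)]
\item If $u\in\Z^n\setminus\{0\}$ has degree $0$, then $\Delta_u$ is acyclic. So $H^\bullet(U,\OO)_0=\C$.
\item If $(j,p)$ is a resonance with $\widetilde H^\bullet(\Delta_p)\neq0$, then $j$ is a vertex of $\Delta$ and $p_j=0$.
\item The ring $H^\bullet(N,\OO)$ is the exterior algebra on the $m$ components of the class of the $\C^m$-bundle $\pi$.
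\item For every $q$,
$$H^q(N,\Theta)\cong\Big({\textstyle\bigwedge^q}\C^m\otimes\fg/\fh\Big)\oplus\bigoplus_{i\geq1}{\textstyle\bigwedge^{q-i}}\C^m\otimes\TT^i .$$
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) We have $\Delta_{lu}=\Delta_u$ for all $l\geq1$, and $H^\bullet(U,\OO)_0$ is finite-dimensional.

(ii) Otherwise $\Delta_p=\Delta_{p-e_j}$, which is acyclic by (i).

(iii) The fiberwise de Rham complex is a multiplicative resolution of $\OO_N$. By (i), its subalgebra $\bigwedge^\bullet\C^m$ of constant forms maps isomorphically onto $H^\bullet(N,\OO)$. The local primitives of $e_a$ are the fiber coordinates, whose differences form the cocycle of $\pi$.

(iv) The $H$-invariant vector fields on $U$ form the sheaf $\bigoplus_jL_{\lambda_j}$ on $N$, whence an exact sequence
$$0\to\OO_N\otimes\fh\to\bigoplus_jL_{\lambda_j}\to\Theta_N\to0 .$$
In cohomology, the first map is $\bigwedge^\bullet\C^m$ tensored with the inclusion $\fh\subset\fg$, so it is injective.
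\end{proof}

Let $e(\chi)=\sum_q(-1)^q\dim H^q(U,\OO)_\chi$. We regard degrees as linear forms on $\fh$.

\begin{Lemma}\label{Lem Euler}
The degrees $\chi$ with $e(\chi)\neq0$ span $\fh^*$.
\end{Lemma}

\begin{proof}
Fix $E\in\EE$. On $U$, the Koszul complex of $(z_j)_{j\notin E}$ resolves the structure sheaf of the closed subvariety $(\C^*)^E$. Therefore
$$\sum_{J\cap E=\emptyset}(-1)^{|J|}\,e\Big(\chi-\sum_{j\in J}\lambda_j\Big)=1\qquad\text{for all }\chi\in\Gamma_E:=\bigoplus_{j\in E}\Z\lambda_j .$$
If $x\in\fh$ is killed by the support of $e$, it follows that the homomorphism $\chi\mapsto\chi(x)$ takes finitely many values on $\Gamma_E$. So it vanishes on $\Gamma_E$. Since $\Gamma_E$ spans $\fh^*$, we get $x=0$.
\end{proof}

\subsection{Resonant deformations}

\begin{Definition}
A \textbf{graded deformation} of $U$ over an Artin ring $A$ is a flat $A$-scheme $U_A$ with an action of $S$ over $A$, whose closed fiber is equivariantly identified with $U$. A \textbf{resonant deformation} is a graded deformation together with $m$ commuting $S$-invariant relative vector fields $\delta_1,\dots,\delta_m$ that vanish modulo $\fm$.
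\end{Definition}

Lifting the $z_j$ to homogeneous functions trivializes a graded deformation over each $U_E$. By the usual \v Cech argument, first-order graded deformations are classified by $\TT^1$. Likewise, two extensions along a small extension differ by a class in $\TT^1$, and the obstruction to extending lies in $\TT^2$.

The degree $\chi$ part of the \v Cech complex of $\OO_{U_A}$ is a bounded complex of free $A$-modules. Over an Artin ring, such a complex is the sum of a contractible complex and of a complex whose differential vanishes modulo $\fm$. Thus:
\begin{equation}\label{Eq perfect}
\parbox{0.85\textwidth}{$\check C^\bullet(U_A,\OO)_\chi$ is homotopy equivalent to a complex of free $A$-modules of finite ranks $\dim H^q(U,\OO)_\chi$.}
\end{equation}

For a resonant deformation, formula \eqref{Eq twisted} defines an action of $H$ on the complex space $U_A^{\rm an}$, generated by $\xi_0$ and the $\xi_a+\delta_a$. Local slices of $U\to N$ lift to slices that are smooth over $A$. So $U^{\rm an}_A$ is a principal $H$-bundle over a deformation $N_A$ of $N$, which we call the \textbf{quotient}.

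\begin{Theorem}\label{Thm formal}
Let $N$ be an LVMB manifold.
\begin{enumerate}[label=(\roman*)]
\item Let $A'\to A$ be a small extension and let $(U_A,\delta)$ be a resonant deformation with quotient $N_A$. Every extension $N_{A'}$ of $N_A$ is the quotient of an extension of $(U_A,\delta)$.
\item First-order resonant deformations are classified by $\TT^1\oplus\fg^m$. Taking quotients maps this space onto $H^1(N,\Theta)$, with kernel $\fh^m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textbf{Step 1: We extend the bundle, at the cost of deforming the group.}
Write $H=\fh/2i\pi\Z\xi_0$ additively, and let $\bar x\in\C^m$ be the class of $x\in H$ modulo $\C^*$. Choose a Stein covering of $N$ that trivializes $U_A^{\rm an}\to N_A$, and lift the transition maps to $H$-valued maps $g_{ij}$ on open subsets of $N_{A'}$. Then
$$g_{ij}+g_{jk}-g_{ik}=\eps\, o_{ijk},$$
where $o$ is a $2$-cocycle with values in $\OO_N\otimes\fh$. By Corollary \ref{Cor cohomology} (iii), there is a bilinear map $c:\C^m\times\C^m\to\fh$ such that $o$ is cohomologous to the reduction of $-c(\bar g_{ij},\bar g_{jk})$ modulo $\fm$. After changing the lifts, we may assume that these two cocycles are equal.

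The formula
$$x\star y=x+y+\eps\, c(\bar x,\bar y)$$
defines a group law on $H\times\Spec A'$ over $A'$, in which $\C^*$ is central, and $g_{ij}\star g_{jk}=g_{ik}$. Gluing by left translations, we get a principal bundle $\widetilde U\to N_{A'}$ under this group, which extends $U_A^{\rm an}\to N_A$. Right translations give an action of $\C^*$ on $\widetilde U$ and $\C^*$-invariant vertical vector fields $v_1,\dots,v_m$ extending the $\xi_a+\delta_a$. In a trivialization, $v_a=\partial/\partial x_a+\eps\,c(\bar x,e_a)$. Hence
\begin{equation}\label{Eq bracket}
[v_a,v_b]=\eps\,x_{ab},\qquad x_{ab}=c(e_a,e_b)-c(e_b,e_a)\in\fh .
\end{equation}

\textbf{Step 2: The pair $(\widetilde U,v)$ is algebraic and graded.}
Put $C=\bigoplus_jC(\lambda_j)$ and $C_{\rm res}=\bigoplus_jC_{\rm res}(\lambda_j)$. The elements of $C$ are cochains of $\C^*$-invariant holomorphic vector fields, and its Koszul differential is $\sum e_a\wedge[\xi_a,\cdot]$. By Proposition \ref{Prop qis}, $C/C_{\rm res}$ is acyclic.

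Over each $U_E$, choose homogeneous algebraic coordinates on $U_A$ lifting the $z_j$. Since $U_E$ is Stein, they lift to holomorphic coordinates on $\widetilde U$. By averaging over $\Sp^1$, we can take these homogeneous of degree $1$ under $\C^*$. In these coordinates, $(\widetilde U,v)$ is given by transition maps $\phi_{EF}$ and vector fields $v_{a,E}$, whose reductions to $A$ are algebraic and $S$-equivariant. Lifting these reductions coefficient by coefficient gives algebraic $S$-equivariant data $(\phi^0,v^0)$ over $A'$, and
$$(\phi,v)=(\phi^0,v^0)+\eps\gamma\qquad\text{with }\gamma\in C^1 .$$

Consider three conditions on such data: the transition maps form a cocycle, they carry the local vector fields to one another, and the local vector fields commute. They hold over $A$, so their defects form $\eps$ times an element of $C^2$. Adding $\eps\gamma$ to the data changes the three defects, with the usual signs, by $\eps$ times
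$$\gamma_{FG}-\gamma_{EG}+\gamma_{EF},\qquad [\xi_a,\gamma_{EF}]-(\gamma_{a,F}-\gamma_{a,E}),\qquad[\xi_a,\gamma_{b,E}]-[\xi_b,\gamma_{a,E}],$$
that is, by $\eps\,d\gamma$. The defect of $(\phi^0,v^0)$ lies in $C_{\rm res}$ by construction, and that of $(\phi,v)$ lies in $C_{\rm res}$ by \eqref{Eq bracket}. So $d\gamma\in C_{\rm res}$. By acyclicity, $\gamma=\gamma'+d\eta$ with $\gamma'\in C^1_{\rm res}$ and $\eta\in C^0$. Changing the coordinates by $\eps\eta$ removes the term $d\eta$. Thus $\widetilde U=U_{A'}^{\rm an}$ for a graded deformation $U_{A'}$ extending $U_A$, and the $v_a$ are algebraic and $S$-invariant.

\textbf{Step 3: The vector fields commute.}
The $v_a$ act on the complex $\check C^\bullet(U_{A'},\OO)_\chi$. By \eqref{Eq perfect}, an endomorphism of this complex has a supertrace in $A'$, namely the alternating sum of its traces on a finite free model. The supertrace depends only on the homotopy class and vanishes on commutators. By \eqref{Eq bracket}, $[v_a,v_b]$ acts as the scalar $\eps\chi(x_{ab})$. Therefore
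$$\chi(x_{ab})\,e(\chi)=0\qquad\text{for every }\chi\in\Gamma,$$
and $x_{ab}=0$ by Lemma \ref{Lem Euler}. So $(U_{A'},v_a-\xi_a)$ is a resonant deformation extending $(U_A,\delta)$. The fields $\xi_0,v_1,\dots,v_m$ span the vertical bundle of $\widetilde U\to N_{A'}$, so its quotient is $N_{A'}$. This proves (i).

At first order, $\delta_a=\eps g_a$ with $g_a\in\fg$ arbitrary, which gives the classification in (ii). The linear map to $H^1(N,\Theta)$ is onto by (i). It kills $\fh^m$, since adding elements of $\eps\fh$ to the $\xi_a$ does not change the distribution spanned by $\xi_0,\dots,\xi_m$. By the dimension given in Corollary \ref{Cor cohomology} (iv), the kernel is exactly $\fh^m$.
\end{proof}

\subsection{First-order obstructions to deformation}

\begin{Theorem}\label{Thm smooth}
The Kuranishi space of an LVMB manifold is smooth if and only if there is no resonance of the second kind and, when $m\geq2$, no resonance of the first kind.
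\end{Theorem}

\begin{proof}
By Theorem \ref{Thm formal} (i), $K_N$ is smooth if and only if resonant deformations extend along all small extensions. If $\TT^1=0$, graded deformations are trivial, and a resonant deformation is a commuting $m$-tuple in $\fg\otimes\fm$. Such tuples always extend if $m=1$ or $\fg=\ft$.

Conversely, suppose that $(t,g_1,\dots,g_m)\in\TT^1\oplus\fg^m$ extends over $\C[s]/(s^3)$. Then $\delta_a/s$ is an extension of $g_a$ to the first-order deformation $t$, so $[g_a,t]=0$ in $\TT^1$. Also $[\delta_a,\delta_b]=s^2[g_a,g_b]$, so $[g_a,g_b]=0$. Given a resonance of weight $u$, choose $g_1\in\ft$ with $u(g_1)\neq0$. If it is of the second kind, a class $t\neq0$ of weight $u$ violates the first condition. If it is of the first kind and $m\geq2$, its vector field, taken as $g_2$, violates the second.
\end{proof}

\section{The Kuranishi family}

\subsection{A finite-dimensional algebra}\label{Sub algebra}

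Let $N$ be an LVM manifold. The set
$$\Omega=\bigcap_{E\in\EE}\Big\{\sum_{j\in E}c_j\lambda_j,~c_j>0\Big\}$$
is an open convex cone in $\R\times\C^m$ containing $(1,0)$. It plays the role of the ample cone of a toric variety.

\begin{Lemma}\label{Lem vanishing}
For $\chi\in\Gamma\cap\Omega$, we have $H^0(U,\OO)_\chi=\C[z]_\chi$ and $H^q(U,\OO)_\chi=0$ for $q>0$.
\end{Lemma}

\begin{proof}
For $\chi\in\Omega$, consider the polytope $P_\chi=\{x\in\R^n_{\geq0},~\deg x=\chi\}$. For each $E\in\EE$, it has a vertex $x_E$ with support $E$, and the edges at $x_E$ are the sets $P_\chi\cap\R^{E\cup\{j\}}$ for $j\notin E$. When $\chi=(1,0)$, all the vertices are of this form, by the definition of an LVM configuration. So each $E\cup\{j\}$ contains a second member of $\EE$. Consequently, for any $\chi\in\Omega$, the set of the $x_E$ is closed under adjacency, and it is the set of all vertices of $P_\chi$. It follows that $\Delta$ is the nerve of the sets $F_j=P_\chi\cap\{x_j=0\}$.

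Let $p\in\Z^n$ have degree $\chi$. If $p\in\N^n$, then $\Delta_p$ is empty. Otherwise $p\notin P_\chi$, and $\bigcup_{p_j<0}F_j$ is the set of points where the rays from $p$ first meet $P_\chi$. Projection from $p$ maps it homeomorphically onto a non-empty convex set. By the nerve theorem, $\Delta_p$ is contractible. We conclude with \eqref{Eq Cech}.
\end{proof}

Choose a finite set $\mathcal M\subset\N^n$ of exponents with degrees in $\Omega$, such that
\begin{enumerate}[label=(\alph*)]
\item the convex cone spanned by $\mathcal M$ is a neighborhood of $P$ in $\R^n_{\geq0}$;
\item for each $E\in\EE$, the set $\mathcal M$ contains an element $p_E$ with support $E$, together with $p_E+e_1,\dots,p_E+e_n$.
\end{enumerate}
This is possible because $\R^n_{\geq0}\cap\deg^{-1}(\Omega)$ is a relatively open cone containing the compact set $P$. For (a), cover a neighborhood of $P$ by finitely many rational boxes in this cone, and take multiples of their vertices. For (b), take a large multiple of a rational point of $\R^E$ near the vertex $x_E$ of $P$.

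Let $\Gamma^+$ be the monoid generated by $\deg\mathcal M$, and put
$$R=\bigoplus_{\chi\in\Gamma^+}\C[z]_\chi .$$
The exponents of $R$ form a monoid $Q$. It is finitely generated by Gordan's lemma, being a projection of the monoid of solutions $(p,c)\in\N^n\times\N^{\mathcal M}$ of $\deg p=\sum c_q\deg q$. By (b), $R[z^{-p_E}]=\OO(U_E)$. So $U$ is an open subscheme of $\Spec R$.

Fix a presentation $R=\C[Y_1,\dots,Y_s]/(f_1,\dots,f_l)$, where the $Y_i$ are non-constant monomials and the $f_i$ are homogeneous. Fix also homogeneous generators of the module of relations among the $f_i$. Let $D$ be an integer bounding the total degrees of the $Y_i$, of the $f_i$, of these relations and of the elements of $\mathcal M$. We define
$$W=\bigoplus_{\chi\in\Gamma^+,~0<\chi_0\leq D}\C[z]_\chi ,$$
and we let $\mu_0$ be the product of polynomials, with terms of total degree greater than $D$ set to zero.

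A \textbf{product} on $W$ means a commutative associative bilinear map $\mu$ with $\mu(W_\chi,W_{\chi'})\subset W_{\chi+\chi'}$. Derivations are required to preserve each $W_\chi$. For a product $\mu$ with coefficients in a ring $A$, put
$$R_\mu=\mathrm{Sym}_A(W\otimes A)\big/\big(\varphi\psi-\mu(\varphi,\psi)\big),$$
where $\varphi,\psi$ run through the monomials of $W$ whose total degrees add up to at most $D$. The part of $R_\mu$ of total degree at most $D$ is $A\oplus (W\otimes A)$. The derivations of $\mu$ are the same as the graded derivations of $R_\mu$.

\begin{Lemma}\label{Lem equivalence}
We have $R_{\mu_0}=R$. Let $A$ be an Artin ring. If $\mu$ is a product over $A$ lifting $\mu_0$, then $R_\mu$ is flat over $A$. Restricting $\Spec R_\mu$ to the open set $U$ gives an equivalence between the deformations over $A$ of the graded algebra $(W,\mu_0)$ and the graded deformations of $U$. It commutes with base change and identifies derivations with invariant vector fields.
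\end{Lemma}

\begin{proof}
The map $A[Y]\to R_\mu$ is onto by Nakayama's lemma. Let $I$ be the ideal generated by the elements of its kernel of total degree at most $D$. In these degrees, $A[Y]/I$ equals $A\oplus(W\otimes A)$, so the definition of $R_\mu$ provides an inverse to $A[Y]/I\to R_\mu$. For $A=\C$, this gives $R_{\mu_0}=R$.

In general, $A[Y]/I$ is free in total degrees at most $D$, so $I\cap\fm A[Y]=\fm I$ in these degrees. Hence the $f_i$ lift to generators of $I$, and the chosen relations among the $f_i$ lift to relations among these generators. This is the criterion for flatness by lifting of relations \cite[Appendix A]{Ser06}. If $R_A$ is any flat graded deformation of $R$ and $\mu$ is its truncation, then $R_\mu\to R_A$ is an isomorphism modulo $\fm$ with flat target, hence an isomorphism. So deforming $W$ is equivalent to deforming $R$.

Given a graded deformation $U_A$, put $R_A=\bigoplus_{\chi\in\Gamma^+}H^0(U_A,\OO)_\chi$. By Lemma \ref{Lem vanishing}, Corollary \ref{Cor cohomology} (i) and \eqref{Eq perfect}, this is a flat deformation of $R$ whose formation commutes with base change. This construction is inverse to restriction to $U$, because both comparison maps are maps of flat objects that are isomorphisms modulo $\fm$. Both constructions carry derivations along.
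\end{proof}

For a product $\mu$ over $\C$, the scheme $\Spec R_\mu$ is the intersection of the quadrics $y(\mu(\varphi,\psi))=y(\varphi)y(\psi)$ in $W^*$. Write $y=(y_\chi)$ for a point of $W^*$. The group $H$ acts on $W^*$ through $S$. We call $y$ \textbf{semistable} if $(1,0)$ lies in the convex cone spanned by $\{\chi,~y_\chi\neq0\}$, and \textbf{stable} if it lies in the interior of this cone in $\R\times\C^m$. The stable points form a Zariski open set $W^*_s$, invariant under $\prod_\chi\mathrm{GL}(W^*_\chi)$. We set
$$U_\mu=\Spec R_\mu\cap W^*_s .$$

\begin{Lemma}\label{Lem stable}
Every point of $U$ is stable, and every semistable point of $\Spec R$ lies in $U$. In particular, $U_{\mu_0}=U$.
\end{Lemma}

\begin{proof}
By (a), the points of $\R^E$ near the vertex $x_E$ of $P$ are positive combinations of elements of $\mathcal M$, necessarily supported in $E$. The corresponding monomials do not vanish on $U_E$, and the cone spanned by their degrees is a neighborhood of $(1,0)$. So the points of $U_E$ are stable.

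Let $y\in\Spec R$. The exponents of the monomials that do not vanish at $y$ are the elements of $Q$ lying on some face $F$ of the cone spanned by $Q$. If $y$ is semistable, $F$ contains a point $x\in P$. The support of $x$ contains some $E\in\EE$. By (a), $x-\eta p_E$ lies in the cone spanned by $Q$ for small $\eta>0$. As $F$ is a face, $p_E\in F$. Thus $z^{p_E}$ does not vanish at $y$, and $y\in U_E$.
\end{proof}

\subsection{Kuranishi family in the general case}

Let $\mathcal B$ be the space of graded symmetric bilinear maps $W\times W\to W$. Give it the symmetric bilinear form for which the basis defined by the monomials is orthonormal. The Lie algebra $\mathfrak e=\prod_\chi\mathfrak{gl}(W_\chi)$ acts on $\mathcal B$ by
$$(\delta\cdot\mu)(\varphi,\psi)=\delta\mu(\varphi,\psi)-\mu(\delta\varphi,\psi)-\mu(\varphi,\delta\psi).$$
The subspace $\mathfrak e\cdot\mu_0$ is defined over $\mathbb Q$, so its orthogonal $\mathcal B'$ is a complement to it. Let $B$ be the scheme of associative $\mu\in\mathcal B$ such that
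\begin{equation}\label{Eq slice}
\mu-\mu_0\in\mathcal B' ,
\end{equation}
and let
$$\widetilde Z=\{(\mu,\delta_1,\dots,\delta_m)\in B\times\mathfrak e^m,~\delta_a\cdot\mu=0,~[\delta_a,\delta_b]=0\}.$$
By (a), the degrees occurring in $W$ span $\fh^*$. Choose a basis $\chi^{(0)},\dots,\chi^{(m)}$ among them, and define $Z\subset\widetilde Z$ by
\begin{equation}\label{Eq trace}
\tr\big(\delta_a|W_{\chi^{(i)}}\big)=0\qquad(1\leq a\leq m,~0\leq i\leq m).
\end{equation}
All these equations have integer coefficients and degree at most $2$.

Let $\mathcal U\subset\widetilde Z\times W_s^*$ be the closed subspace defined by the quadrics above, with fibers $U_\mu$. Let the $\delta_a$ act on $W^*$ by transposition. Since $\exp(\sum T_a\delta_a)$ preserves $\mu$, the twisted action \eqref{Eq twisted} preserves $\mathcal U$.

\begin{Theorem}\label{Thm main}
Let $N$ be an LVM manifold. Over a neighborhood of $(\mu_0,0)$ in $\widetilde Z$, the twisted action of $H$ on $\mathcal U$ is free and proper, and $\mathcal U/H$ is a deformation of $N$. Its restriction to $Z$ is the Kuranishi family of $N$.
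\end{Theorem}

\begin{proof}
Choose Hermitian norms on the $W^*_\chi$, and put
$$\Sigma=\Big\{y\in W^*,~\sum_\chi\|y_\chi\|^2\chi=(1,0)\Big\}.$$
This set consists of semistable points, and it is compact because all the $\chi_0$ are positive. We use the minimization argument of \cite{Mee00}. For a stable point $y$, the function
$$h=(h_0,\dots,h_m)\longmapsto\tfrac12\sum_\chi\|y_\chi\|^2e^{2\,\mathrm{Re}\langle\chi,h\rangle}-h_0$$
on $H^+=\R\times\C^m$ tends to $+\infty$ at infinity and has positive definite Hessian. Its critical points are the $h$ with $hy\in\Sigma$. So there is exactly one, say $-f(y)$. The map $f:W^*_s\to H^+$ is smooth and $\Sp^1$-invariant, it satisfies $f(hy)=h+f(y)$, and its zero set is $\Sigma\cap W_s^*$.

By Lemma \ref{Lem stable} and compactness, $\Sigma\cap\Spec R_\mu$ is contained in $W^*_s$ for $\mu$ near $\mu_0$. Hence $\mathcal U\cap\{f=0\}$ is proper over a neighborhood of the base point. The central fiber of $\mathcal U$ is $U$. By Lemma \ref{Lem equivalence} and the local criterion for flatness, $\mathcal U\to\widetilde Z$ is flat along $U$, hence smooth along $U$. Lemma \ref{Lem proper} now gives the first assertion.

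We show that this family is formally complete. Let $A'\to A$ be a small extension and let $(\mu,\delta)$ be an $A$-point of the germ $\widetilde Z$. It induces the quotient $N_A$ of the resonant deformation $(U_\mu,\delta)$. Let $N_{A'}$ extend $N_A$. By Theorem \ref{Thm formal} (i) and Lemma \ref{Lem equivalence}, $N_{A'}$ comes from a product $\mu'$ with commuting derivations $\delta'_a$ lifting $(\mu,\delta)$. The component of $\mu'-\mu_0$ in $\mathfrak e\cdot\mu_0$ vanishes over $A$, so it equals $\eps\,\eta\cdot\mu_0$ for some $\eta\in\mathfrak e$. Transporting $(\mu',\delta')$ by $1-\eps\eta$ gives an $A'$-point of $\widetilde Z$ that lifts $(\mu,\delta)$ and induces $N_{A'}$.

Finally, the tangent space of $B$ at $\mu_0$ is the space of first-order products modulo the trivial ones. By Lemma \ref{Lem equivalence}, it is $\TT^1$, and the tangent space of $\widetilde Z$ is $\TT^1\oplus\fg^m$. By Theorem \ref{Thm formal} (ii), the kernel of the Kodaira--Spencer map is $\fh^m$. For $x\in\fh$, we have $\tr(x|W_\chi)=\chi(x)\dim W_\chi$. So the functions in \eqref{Eq trace} restrict to coordinates on $\fh^m$, and Lemma \ref{Lem slice} concludes the proof.
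\end{proof}

\begin{Remark}
The germ $B$ is a retract of $K_N$. When $S$ acts freely and properly on $U$, the quotient $U/S$ is a smooth projective toric variety, and $B$ is its deformation space \cite{CK19,IR24}. Every smooth projective toric variety arises in this way \cite{MV04}. So $B$ can be singular and even non-reduced \cite{IR24}.
\end{Remark}

\subsection{Commuting vector fields and representation varieties}

Let $N$ be an LVMB manifold. The supertraces on the spaces $H^\bullet(U,\OO)_\chi$ are characters of $\fg$. By Lemma \ref{Lem Euler}, the common kernel of $m+1$ suitably chosen ones is an ideal complementary to $\fh$. Let $\fg'$ be any such complementary ideal; it is isomorphic to $\fg/\fh=H^0(N,\Theta)$. Consider the scheme
$$\mathrm{Com}_m(\fg')=\{(\delta_1,\dots,\delta_m)\in\fg'^m,~[\delta_a,\delta_b]=0\}.$$

\begin{Theorem}\label{Thm commuting}
Let $N$ be an LVMB manifold. The twisted actions \eqref{Eq twisted} on $U$ define a deformation of $N$ over the germ of $\mathrm{Com}_m(\fg')$ at $0$. It is the Kuranishi family if and only if there is no resonance of the second kind. For an LVM manifold, this holds if $n\leq2m+2$, or if any two facets of $P$ meet.
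\end{Theorem}

\begin{proof}
The elements of $\fg$ are invariant vector fields on a principal bundle with compact base. So they are complete, and they generate an action of a complex Lie group. The principal $H^+$-bundle $U/\Sp^1\to N$ is smoothly trivial, which provides a map $f$ with compact zero set. Lemma \ref{Lem proper} gives a family over $\mathrm{Com}_m(\fg)$, hence over $\mathrm{Com}_m(\fg')$.

By Theorem \ref{Thm formal} (ii), the cokernel of its Kodaira--Spencer map is $\TT^1$, so the condition is necessary. If $\TT^1=0$, every extension of a trivial graded deformation is trivial. The family over $\mathrm{Com}_m(\fg)$ is then formally complete by Theorem \ref{Thm formal} (i), and we apply Lemma \ref{Lem slice}.

If any two facets of $P$ meet, no full subcomplex of $\Delta$ is disconnected. If $n\leq2m+2$, then $\Delta$ has at most two vertices, whereas a resonance of the second kind requires three by Corollary \ref{Cor cohomology} (ii).
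\end{proof}

Assume now that $1,\dots,m+1$ are indispensable and that $\Lambda_1,\dots,\Lambda_{m+1}$ form a complex affine basis of $\C^m$. Put $V=U\cap\{z_1=\dots=z_{m+1}=1\}$. The action on the first $m+1$ coordinates defines a covering $H\to(\C^*)^{m+1}$. Its kernel $\Pi\cong\Z^m$ has a basis $(\alpha^{(b)},T^{(b)})_{1\leq b\leq m}$ such that the $T^{(b)}$ form a basis of $\C^m$, and $N=V/\Pi$. Let $G_N$ be the connected Lie group of automorphisms of $V$ generated by the $\Pi$-invariant holomorphic vector fields. It contains the diagonal torus, and the action of $\Pi$ is a homomorphism $\rho_N:\Z^m\to G_N$ with central image.

\begin{Corollary}\label{Cor Hom}
Every $\rho\in\Hom(\Z^m,G_N)$ near $\rho_N$ defines a free, proper and cocompact action on $V$. The quotients form the Kuranishi family of $N$ if and only if there is no resonance of the second kind.
\end{Corollary}

\begin{proof}
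By Corollary \ref{Cor cohomology} (ii), we can take for $\fg'$ the set of elements of $\fg$ that kill $z_1,\dots,z_{m+1}$. Restriction to $V$ identifies it with the Lie algebra $H^0(N,\Theta)$ of $G_N$. The twisting does not affect the first $m+1$ coordinates, so the twisted quotient of $U$ is the quotient of $V$ by the representation
$$\rho_\delta(e_b)=\rho_N(e_b)\exp\Big(\sum_aT^{(b)}_a\delta_a\Big).$$
The map $\delta\mapsto\rho_\delta$ is a local isomorphism from $\fg'^m$ to $G_N^m$. Over an Artin ring, two elements of $\fg'\otimes\fm$ commute if and only if their exponentials do. So this map identifies the germs $\mathrm{Com}_m(\fg')$ and $\Hom(\Z^m,G_N)$ as complex spaces, and Theorem \ref{Thm commuting} applies.
\end{proof}

For $(m,n)=(2,6)$, we recover \cite[Theorem 1]{Mad25}.

\section{LVM threefolds and products of spheres}

In this section, $N$ is an LVM manifold. We write equations for $K_N$ in the space $H^1(N,\Theta)=\TT^1\oplus\fg'^m$ when resonances of the second kind are present.

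\subsection{No resonance of the first kind}

\begin{Proposition}\label{Prop no first}
Assume that there is no resonance of the first kind and that $\TT^2=0$. Let $(t_i)$ be the coordinates of $\TT^1$ in a basis of eigenvectors of $\ft$, with weights $u_i$. Then $K_N$ is isomorphic to the germ at $0$ of
$$\{(t,v_1,\dots,v_m)\in\TT^1\times(\ft/\fh)^m,~u_i(v_a)\,t_i=0\text{ for all }i,a\}.$$
\end{Proposition}

\begin{proof}
The derivations of $\mu_0$ form the algebra $\ft$. It acts diagonally on $\mathcal B$ and preserves $\mathfrak e\cdot\mu_0$, hence also $\mathcal B'$. Write $\delta\in\mathfrak e$ as $v+\eta$, with $v\in\ft$ and $\eta$ in a fixed complement. For $\mu\in B$, we have $v\cdot\mu=v\cdot(\mu-\mu_0)\in\mathcal B'$. So the component of $\delta\cdot\mu$ in $\mathfrak e\cdot\mu_0$ is that of $\eta\cdot\mu$, which is an invertible linear function of $\eta$ for $\mu$ near $\mu_0$. Thus $\delta\cdot\mu=0$ means that $\eta=0$ and that the vector field defined by $v$ on $B$ vanishes at $\mu$. The $\delta_a$ then commute automatically.

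Since $\TT^2=0$, the germ $B$ is smooth. A torus-equivariant linear projection of $\mathcal B'$ onto the tangent space $\TT^1$ of $B$ gives equivariant coordinates on $B$. We conclude with Lemma \ref{Lem slice}.
\end{proof}

\subsection{Products of two spheres}

Assume that $P$ is a product of two simplices of positive dimension. Then
$$U=(\C^r\setminus\{0\})\times(\C^s\setminus\{0\})\times(\C^*)^{2m-1},\qquad2\leq r\leq s,$$
with coordinates $(x,y,w)$, and $N$ is diffeomorphic to $\Sp^{2r-1}\times\Sp^{2s-1}\times(\Sp^1)^{2m-2}$. If $r\geq3$, Theorem \ref{Thm commuting} applies. So let $r=2$. The only disconnected full subcomplexes of $\Delta$ are $\{x_1,x_2\}$ and, if $s=2$, $\{y_1,y_2\}$.

\begin{Lemma}
After exchanging $x$ and $y$ if necessary when $s=2$, every resonance of the second kind has $\Delta_p=\{x_1,x_2\}$.
\end{Lemma}

\begin{proof}
Suppose that both subcomplexes occur, with weights $u$ and $u'$. By Corollary \ref{Cor cohomology} (ii), we can number the coordinates so that
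$$u_{x_1},u_{x_2}\leq-1,\quad u_{y_1}=-1,\quad u_{y_2}\geq0,\qquad u'_{y_1},u'_{y_2}\leq-1,\quad u'_{x_1}=-1,\quad u'_{x_2}\geq0 .$$
Then $q=u-u'$ has degree $0$ and satisfies $q_{x_1}\leq0$, $q_{x_2}<0$, $q_{y_1}\geq0$, $q_{y_2}>0$. Since $\Delta_q$ and $\Delta_{-q}$ are acyclic, $q_{x_1}=q_{y_1}=0$. So $q$ is a non-trivial linear relation supported in a member of $\EE$, which is impossible.
\end{proof}

Let $\fl$ be the Lie algebra of algebraic vector fields of degree $0$ on $U\cap\{x_1x_2\neq0\}$. We split it as
$$\fl=\fl^{++}\oplus\fl^{-+}\oplus\fl^{+-}\oplus\fl^{--}$$
according to the signs of the exponents of $x_1$ and $x_2$ in the coefficient of $z^p\partial_{z_j}$, where $+$ means non-negative. Let $\pi^{\pm\pm}$ be the projections. We have $\fl^{++}=\fg$, and the Mayer--Vietoris sequence identifies $\fl^{--}$ with $\TT^1$. For $t\in\fl^{--}$ and $g\in\fg$, put
$$\sigma_t(g)=\sum_{l\geq0}\big(\pi^{-+}(1-e^{\ad t})\big)^l(g).$$

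\begin{Theorem}\label{Thm spheres}
The space $K_N$ is isomorphic to the germ at $0$ of the subscheme of $\fl^{--}\times\fg'^m$ defined by the polynomial equations
$$\pi^{--}e^{\ad t}\sigma_t(g_a)=0,\qquad\pi^{++}[\sigma_t(g_a),\sigma_t(g_b)]=0\qquad(1\leq a,b\leq m).$$
\end{Theorem}

\begin{proof}
By Corollary \ref{Cor cohomology} (ii), the elements of $\fl^{--}$ involve only the $\partial_{y_j}$. So $\ad t$ strictly lowers the $x_2$-component of the weight. This component is bounded below on $\fl^{++}$, on $\fl^{-+}$ and on the finite-dimensional space $\fl^{--}$. Hence all the sums above are finite.

For $t\in\fl^{--}\otimes\fm$, glue the trivial deformations of $U\cap\{x_1\neq0\}$ and $U\cap\{x_2\neq0\}$ by $\exp t$. This gives a graded deformation $U_t$. Changing a lift $t'$ of $t$ by $\eps t''$ changes the extension $U_{t'}$ by the class of $t''$ in $\TT^1$. So every extension of $U_t$ along a small extension is of the form $U_{t'}$.

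An invariant vector field on $U_t$ is an element $v$ of $(\fl^{++}\oplus\fl^{-+})\otimes A$ such that
$$\pi^{-+}e^{\ad t}v=0\qquad\text{and}\qquad\pi^{--}e^{\ad t}v=0 .$$
With $g=\pi^{++}v$, the first equation reads $v=g+\pi^{-+}(1-e^{\ad t})v$, that is, $v=\sigma_t(g)$. In particular, $v$ vanishes as soon as $\pi^{++}v$ does, and this applies to the bracket of two such fields. So the equations of the statement, taken in $\fl^{--}\times\fg^m$, describe the resonant deformations $(U_t,\delta)$.

By Theorem \ref{Thm formal}, their quotients form a formally complete formal family. Lemma \ref{Lem slice} gives the isomorphism on completed local rings. Analytic germs with isomorphic completions are isomorphic \cite{Art68}.
\end{proof}

\subsection{Threefolds and examples}

\begin{Corollary}\label{Cor threefolds}
The Kuranishi space of an LVM threefold is given by Theorem \ref{Thm commuting} for the types $(3,7,7)$, $(2,6,4)$ and $(1,5,2)$, and by Theorem \ref{Thm spheres} for the type $(1,5,1)$. For the remaining type $(1,5,0)$, it is the germ at $0$ of
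$$\{(v,t)\in\ft/\fh\times\C^{\mathcal R},~\langle p-e_j,v\rangle\,t_{j,p}=0\text{ for all }(j,p)\in\mathcal R\},$$
where $\mathcal R$ is the set of resonances of the second kind.
\end{Corollary}

\begin{proof}
For a threefold, $n=m+4$ and $\dim P=3-m$. So $P$ is a point, a segment, a triangle, a square or a pentagon, and these are the five types in the order listed. Only the last needs an argument.

There is no indispensable index, so a resonance of the first kind has $p\in\N^5$ and $\sum p_l=1$. It means that two of the $\Lambda_j$ coincide. Then a transposition would be an automorphism of the pentagon $\Delta$, which is false. By Corollary \ref{Cor cohomology} (i) and (ii), a complex $\Delta_p$ that contributes to some $\TT^q$ is obtained by removing the vertex $j$ from the path $\Delta_{p-e_j}$. Hence $\TT^2=0$, and each element of $\mathcal R$ contributes a line to $\TT^1$. Proposition \ref{Prop no first} applies.
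\end{proof}

\begin{Example}\label{Ex S3S3}
For $d\geq2$, the configuration
$$(\Lambda_{x_1},\Lambda_{x_2},\Lambda_{y_1},\Lambda_{y_2},\Lambda_w)=(1-i,~1-i,~-d+2di,~d+2di,~-1-i)$$
has type $(1,5,1)$ and defines a complex structure on $\Sp^3\times\Sp^3$. The relations among the $\lambda_j$ are generated by $\lambda_{x_1}=\lambda_{x_2}$ and $\lambda_{y_2}+d\lambda_w=\lambda_{y_1}+d\lambda_{x_1}$. The resonant fields are, with $a+b=d$,
$$\begin{array}{ll}
\text{first kind:}& x_1\partial_{x_2},\quad x_2\partial_{x_1},\quad x_1^ax_2^bw^{-d}y_1\partial_{y_2}\quad(a,b\geq0),\\[2pt]
\text{second kind:}& x_1^{-a}x_2^{-b}w^dy_2\partial_{y_1}\quad(a,b\geq1).
\end{array}$$
Here the gluing by $\exp t$ makes sense for all $t\in\fl^{--}=H^1(\mathbb P^1,\OO(-d))$, and the surfaces $U_t/S$ form the classical versal family of the Hirzebruch surface $\mathbb F_d$. In this family, each $\mathbb F_j$ with $0\leq j\leq d$ and $j\equiv d\pmod 2$ occurs along a cone of codimension $h^1(\mathbb F_j,\Theta)=h^0(\mathbb F_j,\Theta)-6$. Over this cone, the fiber of $K_N$ is the space of invariant vector fields on $U_t$ modulo $\fh$, of dimension $h^0(\mathbb F_j,\Theta)+1$. Each $j$ thus contributes a piece of dimension $d+6$. So $K_N$ has dimension $d+6$ and at least $\lfloor d/2\rfloor+1$ irreducible components.

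The quadratic part of the equations is $\pi^{--}[t,g]$. It vanishes when $g$ lies in the span of $\fs$ and of the fields $x_1^ax_2^bw^{-d}y_1\partial_{y_2}$, as the $y_1$-component of the weights shows. So the first obstruction vanishes on a linear subspace of $H^1(N,\Theta)$ of dimension $2d+1$. For $d\geq6$ this exceeds $\dim K_N$, and some class with vanishing first obstruction is obstructed.
\end{Example}

\begin{Example}\label{Ex square}
Take $d=2$ above, and consider the seven points $(\Lambda_j,1)$ and $(0,-1\pm i)$ of $\C^2$. This is a configuration of type $(2,7,3)$ with the same relations, and its indispensable points form a complex affine basis. So $N=(\C^2\setminus\{0\})^2/\Z^2$ has a resonance of the second kind, and the family over $\Hom(\Z^2,G_N)$ is not complete. We have $h^0(\Theta)=9$ and $h^1(\Theta)=19$, as for the resonant square of \cite{KLLM26}. We claim that $K_N$ is the product of $(\C^4,0)$ with the germ defined in $\C^3\times\mathfrak{sl}_2^4$ by
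\begin{gather*}
tc_1=tc_2=0,\qquad[A_1,A_2]+t^2[C_1,C_2]=0,\\
[A_1,C_2]+[C_1,A_2]+c_1C_2-c_2C_1=0 .
\end{gather*}

Put $\omega=w^2y_2$. Up to its torus factor, $U_t$ is the variety
$$\{(x,\zeta,\omega)\in\C^2\times\C^2\times\C,~\det(x,\zeta)=t\omega,~x\neq0,~(\zeta,\omega)\neq0\},$$
the coordinate $y_1$ being $\zeta_i/x_i$ on the chart $x_i\neq0$. For $A,C\in\mathfrak{sl}_2$, it carries the invariant fields
$$\alpha_A=(Ax)\partial_x+(A\zeta)\partial_\zeta,\qquad\beta_C=t\big((C\zeta)\partial_\zeta-(Cx)\partial_x\big)+2\det(x,C\zeta)\,\partial_\omega .$$
At $t=0$, the algebra $\fg$ is the direct sum of these two copies of $\mathfrak{sl}_2$, of $\fs$, and of the line spanned by $\gamma=\omega\partial_\omega$. For $g=c\gamma$, the first equation of Theorem \ref{Thm spheres} is $tc=0$. So, modulo the central subalgebra $\fs$, the invariant fields on $U_t$ are the $\alpha_A+\beta_C+c\gamma$ with $tc=0$. The non-zero brackets are
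$$[\alpha_A,\alpha_{A'}]=-\alpha_{[A,A']},\quad[\alpha_A,\beta_C]=-\beta_{[A,C]},\quad[\beta_C,\beta_{C'}]=-t^2\alpha_{[C,C']},\quad[c\gamma,\beta_C]=-c\beta_C .$$
Writing that two such fields commute gives the equations, and the factor $\C^4$ is $(\fs/\fh)^2$.
\end{Example}

\end{document}
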